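\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Siegel disks and recurrent critical points]{Local connectivity of rational Julia sets with Siegel disks and recurrent critical points}
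\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for the local connectivity of connected rational Julia sets. It allows bounded type Siegel disks together with recurrent critical orbits, which may be dense in the Julia set. It requires no puzzle and no growth of derivatives along whole orbits. When all critical points but one are preperiodic, attracted, or land in closures of bounded type Siegel disks, and the remaining one is in the Julia set, we obtain a dichotomy: either the Julia set is locally connected, or that critical point is recurrent and the derivatives at all of its closest returns are bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Most known cases of local connectivity of connected Julia sets come from one of two sources. The first is expansion. It covers subhyperbolic and geometrically finite maps \cite{DH84}, \cite{TY96}, semi-hyperbolic maps \cite{CJY94}, \cite{Mih11}, and maps whose critical orbits satisfy a summability condition \cite{GS09}. Rivera-Letelier and Shen \cite{RLS14} extended it to rational maps without neutral cycles that are backward contracting in the sense of \cite{RL07}. The second source is the puzzle. It treats very recurrent critical orbits \cite{Hub93}, \cite{KS09}, but it is available only for polynomials and for special families of rational maps.

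Siegel disks obstruct expansion. Petersen \cite{Pet96} used a puzzle to prove that quadratic polynomials with a fixed Siegel disk of bounded type have locally connected Julia sets. J.~Yang \cite{Yan20} obtained local connectivity at the points of bounded type Siegel boundaries for polynomials of any degree. Wang, Yang, Zhang and Zhang \cite{WYZZ} found a proof without puzzles. It applies to rational maps all of whose critical points are \emph{tame}, in the following sense: the orbit is finite, or converges to an attracting cycle, or meets the closure of a bounded type Siegel disk.

Their argument, and its transcendental version \cite{YZZ25}, need each Siegel boundary to be at a positive distance from the rest of the postcritical set. This fails typically as soon as a critical point bifurcates. For a generic parameter in the bifurcation locus the orbit of that critical point is dense in the Julia set. It is then recurrent and accumulates on every Siegel boundary.

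\subsection{Main results}

Let $f$ be a rational map of degree $d\geqslant 2$ with Julia set $J(f)$. A critical point which is not tame is called \emph{free}, and its image is a \emph{free critical value}. Let $\ell(c)$ be the local degree of $f$ at $c$. If a compact set $Z$ satisfies $f(Z)\subset Z$, then
\[
\dist(f(c),Z)\leqslant C\dist(c,Z)^{\ell(c)},
\]
where $C$ depends only on $f$. Our hypothesis is that this trivial bound can be improved by any given factor.

\begin{defi}
The map $f$ is \emph{loosely recurrent} if for every $\varepsilon>0$ there is a non-empty finite set $Z\subset J(f)$ with $f(Z)\subset Z$ such that
\begin{equation}\label{equ:loose}
\dist(f(c),Z)\leqslant \varepsilon\,\dist(c,Z)^{\ell(c)}\quad\text{for every free critical point } c.
\end{equation}
\end{defi}

Letting $\varepsilon\to0$, we see that the free critical points of such a map lie in $J(f)$.

\begin{mainthm}
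If a rational map $f$ is loosely recurrent and $J(f)$ is connected, then $J(f)$ is locally connected.
\end{mainthm}

The theorem of \cite{WYZZ} is the case with no free critical point, and our proof does not rely on it. Siegel disks need not be present.

With one free critical point $c$, loose recurrence can be read off from the orbit of $c$. An integer $n\geqslant1$ is a \emph{closest return time} if $\dist(f^n(c),c)<\dist(f^j(c),c)$ for all $1\leqslant j<n$.

\begin{thm}\label{thm:one}
Suppose that $J(f)$ is connected and that $f$ has exactly one free critical point $c$, which lies in $J(f)$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $J(f)$ is locally connected;
\item[(b)] $c$ is recurrent, and $|Df^n(f(c))|$ is bounded over all closest return times $n$.
\end{enumerate}
\end{thm}

So it is enough that the derivative be large along one sequence of closest returns, however sparse. Nothing is assumed about the other times, about renormalization, or about the closure of the orbit. For comparison, the results of \cite{RL07}, \cite{RLS14} apply to a rational map without neutral cycles if $\sum_n|Df^n(f(c))|^{-1}<\infty$. For at most finitely renormalizable polynomials without neutral cycles, puzzles reduce this to $|Df^n(f(c))|\to\infty$ \cite{LS10}.

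\begin{cor}\label{cor:quad}
Let $f$ be a quadratic rational map with a cycle of bounded type Siegel disks, of any period, and with no parabolic cycle. Then $J(f)$ is locally connected, except possibly when $f$ has a recurrent free critical point whose derivatives at closest returns are bounded.
\end{cor}

The next statement gives two further applications. The first allows any number of free critical points.

\begin{thm}\label{thm:more}
A connected Julia set is locally connected in each of the following cases.
\begin{enumerate}
\item[(a)] The free critical points of $f$ lie in $J(f)$, and there are $r>0$ and infinitely many $n$ such that, for every free critical value $v$, the map $f^n$ sends a neighborhood of $v$ univalently onto the disk of radius $r$ about $f^n(v)$.
\item[(b)] The map is $f_t$, where $(f_t)$ is a holomorphic family with a marked simple critical point $c(t)$, all other critical points are tame, and $t$ lies in a suitable residual subset of the activity locus of $c$.
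\end{enumerate}
\end{thm}

We do not decide what happens in case (b) of Theorem \ref{thm:one}. That case cannot be dropped in general, because of polynomials with Cremer points. We do not know whether it can be dropped from Corollary \ref{cor:quad} when the Fatou set consists of the preimages of the given cycle. Parabolic cycles are not treated.

\medskip
The Main Theorem is deduced from a statement about paths. Let $Y$ be the union of the closures of the bounded type Siegel disks and of small disjoint closed Jordan disks about the attracting periodic points. We call the latter \emph{traps}, and choose them so that each is mapped into the interior of the next. Let $T$ be the set of points outside $Y$ on the orbits of the images of the tame critical points. Then $T$ is finite and $Y\cup T$ is forward invariant. Put
\[
F^*:=\{z\in\EC\setminus J(f): f(z)\notin Y\cup T\},
\]
so that $f^{-1}(F^*)\subset F^*$. A \emph{lift of order $n$} of a path $\gamma$ is a path $\gamma_n$ with $f^n\circ\gamma_n=\gamma$.

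\begin{mainlem}
Let $f$ be as in the Main Theorem, with $J(f)\neq\EC$. For every $\varepsilon>0$ there are $\delta>0$, $N\geqslant1$ and a family of paths in $F^*$, called \emph{short}, with the following properties.
\begin{enumerate}
\item[(a)] Every path in $F^*$ of diameter less than $\delta$ is short.
\item[(b)] If $\gamma$ is a concatenation of at most two short paths, then every lift of $\gamma$ of order $n\geqslant N$ is short and has diameter less than $\varepsilon$.
\end{enumerate}
\end{mainlem}

\subsection{Sketch of the proofs}

The expanding metrics of \cite{DH84} and \cite{WYZZ} are singular on the whole postcritical set. This is useless if that set is $J(f)$. We leave the free critical orbits out altogether, and use the hyperbolic metric of an orbifold on $\EC\setminus Y$ with finitely many cone points, among them the set $Z$ of \eqref{equ:loose}.

The Schwarz lemma no longer applies to $f$, since the free critical values are not marked. However, by \eqref{equ:loose} each of them is very close to a cone point, while the critical point is comparatively far from all cone points. Hence $f$ expands the metric on a small loop around each free critical point. By the maximum principle it expands the metric everywhere outside these loops. A path whose lift enters one of the loops is made very short in a single step. This is done in Section \ref{sec:orb}.

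The expansion degenerates at the Siegel boundaries. In Section \ref{sec:siegel} we control the pullbacks of a disk of size $r$ along a Siegel boundary for about $1/r$ steps. The tool is a length--area lemma which needs no information on the critical orbits. In Section \ref{sec:main-lemma} we deduce that $n$ backward steps from height $y$ contract the metric by a power of $ny$. These factors are summable over dyadic heights, and the Main Lemma follows. The Main Theorem is proved in Section \ref{sec:main-thm}, and the applications in Section \ref{sec:appl}.

Several ingredients have precedents. The contraction produced by a critical point on a Siegel boundary goes back to Petersen \cite{Pet96}. The plan of Section \ref{sec:main-thm}, namely Whyburn's criterion together with a bound on the complexity of internal rays, is that of \cite{WYZZ}. Lemma \ref{lem:no-return} is a variant of Przytycki's shrinking neighborhoods \cite{Prz98}, in the spirit of Ma\~n\'e's theorem \cite{Man93}. Condition \eqref{equ:loose} is related to backward contraction and to the connecting lemma of \cite{RL07}, but it concerns one scale and finitely many orbits at a time. Hyperbolic metrics on complements of finite invariant sets were used for a different purpose by Ye \cite{Ye26}.

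\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $\D$ is the unit disk and $B(z,r)$ is the Euclidean disk with center $z$ and radius $r$. Hyperbolic metrics have curvature $-1$.
\item A \emph{backward orbit} is a sequence $z_0,z_1,\dots$ with $f(z_{j+1})=z_j$.
\item A \emph{constant} is a positive number depending only on $f$ and on the fixed choice of traps and coordinates. The letter $C$ denotes constants which may change from line to line. We write $a\asymp b$ if $a/C\leqslant b\leqslant Ca$.
\end{itemize}

\section{Pullbacks along the Siegel boundaries}\label{sec:siegel}

From now on $J=J(f)$ is connected and different from $\EC$, and the free critical points lie in $J$. Then $f$ has no Herman ring, and all Fatou components are simply connected. There is no parabolic cycle, since it would attract a free critical point. So $f$ has a periodic point in the Fatou set, and we rotate the sphere to put it at $\infty$. Near $J$ we use the Euclidean metric, which is comparable to the spherical one there.

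\subsection{Coordinates}

Let $\Sigma$ be the union of the boundaries of the bounded type Siegel disks. By Zhang's theorem \cite{Zha11}, these boundaries are quasicircles, and each cycle of them contains a critical point. They are pairwise disjoint. Indeed, they are minimal sets for an iterate of $f$, and a common boundary of two Siegel disks would make that iterate injective on $\EC$.

Extend the linearizing maps across $\Sigma$ by means of Ahlfors' bi-Lipschitz reflection \cite{Ahl66}, and take logarithms. Near each component of $\Sigma$ we obtain a quasisymmetric coordinate $w\in\C/\Z$. In it the component is $\R/\Z$, the Siegel disk lies below, and $f$ acts as a translation on the closed lower side.

Fix a small constant $h_0\leqslant1$. The \emph{height} of a point $z\notin Y$ is $h(z):=\operatorname{Im}w(z)$ if this is defined and less than $h_0$, and $h(z):=h_0$ otherwise. If $\Sigma=\emptyset$, then $h\equiv h_0$. By Koebe's theorem, on the upper side we have
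\begin{equation}\label{equ:bilip}
\frac{|dw|}{h}\asymp\frac{|dz|}{\dist(z,\Sigma)}.
\end{equation}
For $x\in\Sigma$ and small $r$, let $Q(x,r)$ be the open square in the coordinate $w$ with center $x$ and side $2r$. Let $Q^+(x,r)$ be its open upper half. The backward orbit of $x$ within $\Sigma$ is denoted by $(x_j)$.

Since the rotation numbers are of bounded type, there are constants $a_0$ and $A$ such that, for all $x\in\Sigma$ and small $r$,
\begin{gather}
x_j\notin Q(x,r)\quad\text{for } 1\leqslant j\leqslant a_0/r,\label{equ:sep}\\
f^m(c)\in Q(x,r)\quad\text{for some critical point } c\in\Sigma\text{ and some } 1\leqslant m\leqslant A/r.\label{equ:dense}
\end{gather}

\subsection{Backward orbits which do not return}

The following fact is standard; see for instance \cite{CJY94}.

\begin{lem}\label{lem:degree}
Let $g:W\to V$ be a proper holomorphic map of degree at most $k$ between simply connected hyperbolic domains. If $E\subset V$ has hyperbolic diameter at most $L$, then every component of $g^{-1}(E)$ has hyperbolic diameter at most $C(k,L)$ in $W$.
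\end{lem}

Fix a constant $\xi$ smaller than the distance between any two finite critical values. We take it so small that the $\xi$-neighborhood of $J$ and its preimage lie in a bounded disk $B_*\subset\C$. If a simply connected domain meets $J$ and has diameter at most $\xi$, then the components of its preimage are simply connected. Put $d_0:=d^{2d-2}$.

\begin{lem}\label{lem:no-return}
There is a constant $a\in(0,1)$ with the following property. Let $0<r<\xi/2$, and let $y_0,\dots,y_n$ be a backward orbit in $J$ such that $y_j\notin B(y_0,2r)$ for $1\leqslant j\leqslant n$. Then for each $j\leqslant n$, the component of $f^{-j}(B(y_0,ar))$ containing $y_j$ is simply connected, and $f^j$ has degree at most $d_0$ on it.
\end{lem}

\begin{proof}
Let $W_j(t)$ be the component of $f^{-j}(B(y_0,t))$ containing $y_j$. Let $t_j$ be the largest $t\leqslant r$ such that
\begin{equation}\label{equ:admissible}
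W_i(t)\cap B(y_0,r)=\emptyset\quad\text{and}\quad\diam W_i(t)\leqslant\xi\quad\text{for all }1\leqslant i\leqslant j.
\end{equation}
Then $r=t_0\geqslant t_1\geqslant\dots\geqslant t_n>0$.

For $t\leqslant t_{j-1}$, the domains $W_1(t),\dots,W_j(t)$ are simply connected. They are pairwise disjoint, for if $W_i(t)$ met $W_{i'}(t)$ with $i<i'$, then $W_{i'-i}(t)$ would meet $B(y_0,r)$. Each critical point thus lies in at most one of them, and $f^j$ has degree at most $d_0$ on $W_j(t)$. By the same argument, the domains $W_j(t_{j-1})$, $1\leqslant j\leqslant n$, are pairwise disjoint.

It remains to bound $r/t_n$. Consider the metric $\tau|dz|$, where
\[
\tau:=\xi^{-1}\mathbf 1_{B_*}+r^{-1}\mathbf 1_{B(y_0,3r)}.
\]
Its total area is at most a constant $C_0$. Let $t_j<t<t_{j-1}$ and $\Gamma_t:=\partial W_j(t)$. We claim that $\Gamma_t$ has $\tau$-length at least $1$.

This is clear if $\diam W_j(t)>\xi$. Otherwise $W_j(t)$ meets $B(y_0,r)$. Since it contains $y_j$, its diameter is at least $r$. It does not contain $B(y_0,2r)$, for then $f^j$ would map this disk into itself, whereas $y_0\in J$. So the connected set $\Gamma_t$ meets $B(y_0,2r)$ and has diameter at least $r$. Its part in $B(y_0,3r)$ has length at least $r$, which proves the claim.

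By the Cauchy--Schwarz inequality,
\[
1\leqslant\int_{\Gamma_t}|Df^j|\,|dz|\int_{\Gamma_t}\frac{\tau^2}{|Df^j|}\,|dz|
\leqslant 2\pi d_0t\int_{\Gamma_t}\frac{\tau^2}{|Df^j|}\,|dz|.
\]
Divide by $t$ and integrate over $(t_j,t_{j-1})$. By the coarea formula, $\log(t_{j-1}/t_j)$ is at most $2\pi d_0$ times the $\tau$-area of $W_j(t_{j-1})$. Summing over $j$ gives $\log(r/t_n)\leqslant2\pi d_0C_0$.
\end{proof}

\subsection{Pullbacks of squares}

Given $x\in\Sigma$ and a small $r$, from now on we write
\begin{equation}\label{equ:Wj}
W_j:=\text{the component of } f^{-j}(Q(x,2r))\text{ containing } x_j.
\end{equation}

\begin{lem}\label{lem:square}
There are constants $r_1$, $a_1$, $C_1$ such that the following hold whenever $x\in\Sigma$, $r\leqslant r_1$ and $jr\leqslant a_1$:
\begin{enumerate}
\item[(a)] $W_j$ is simply connected, $W_j\subset Q(x_j,C_1r)$, and $f^j$ has degree at most $d_0$ on $W_j$;
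\item[(b)] $f^j(Q(x_j,r))\subset Q(x,C_1r)$.
\end{enumerate}
\end{lem}

\begin{proof}
By quasisymmetry there is a constant $L$ such that for every small $s$ we can find $t$ with
\[
Q(x,s/L)\subset B(x,at/2)\quad\text{and}\quad B(x,2t)\subset Q(x,s).
\]
Suppose $js\leqslant a_0$. Let $V$ and $V'$ be the components of $f^{-j}(B(x,at))$ and $f^{-j}(B(x,at/2))$ containing $x_j$. By \eqref{equ:sep} and Lemma \ref{lem:no-return}, $V$ is simply connected and $f^j$ has degree at most $d_0$ on it. Lemma \ref{lem:degree} and Koebe's theorem give
\begin{equation}\label{equ:round}
\diam V'\leqslant C\dist(x_j,\partial V).
\end{equation}

Since $f^j$ is a translation on the closed lower side, $V$ omits the points of $\Sigma$ at $w$-distance $s$ from $x_j$, and $V'$ contains the lower half of $Q(x_j,s/L)$. By \eqref{equ:round} and quasisymmetry, there is a constant $L'$ such that
\[
V'\subset Q(x_j,L's)\quad\text{and}\quad Q(x_j,s/L')\subset V.
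\]
Taking $s=2Lr$ gives (a), and taking $s=L'r$ gives (b).
\end{proof}

Part (b) shows that heights cannot decrease quickly along backward orbits. Namely, there is a constant $a_2$ such that every backward orbit outside $Y$ satisfies
\begin{equation}\label{equ:height}
h(z_j)\geqslant a_2\min\{h(z_0),1/j\}.
\end{equation}
Indeed, if $2h(z_j)<\min\{h_0,r_1,a_1/j\}$, then (b) with $r=2h(z_j)$ gives $h(z_0)\leqslant2C_1h(z_j)$. Otherwise there is nothing to prove.

\section{An orbifold metric}\label{sec:orb}

In Sections \ref{sec:orb}--\ref{sec:main-thm} we assume that $f$ is loosely recurrent. For hyperbolic orbifolds and their Schwarz lemma, see \cite[Section 19 and Appendix E]{Mil06}.

\subsection{Orbifolds and spans}

Put $\Omega:=\EC\setminus Y$ and $\Omega':=f^{-1}(\Omega)\subset\Omega$. The set $\Omega$ is connected, and the closure of $\Omega'$ does not meet the traps.

Let $X$ be the union of $T$ and a finite forward invariant subset of $J$ with at least three points. Then $X\subset\Omega$ and $f(X)\subset X\cup Y$. No free critical orbit meets $X\cup Y$. A backward orbit starting in $X$ passes through each critical point at most once. So for an integer $N_0\geqslant4$ we may define
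\[
\nu(x):=N_0\cdot\operatorname{lcm}\{\deg_zf^n: n\geqslant0,\ f^n(z)=x\}\quad\text{for } x\in X,
\]
and $\nu:=1$ elsewhere. Let $\pi:\D\to\MO$ be the universal covering of the orbifold $\MO:=(\Omega,\nu)$, and let $\rho|dz|$ be its hyperbolic metric. For $z\in\Omega'\setminus f^{-1}(X)$ we write
\[
\|Df(z)\|:=\rho(f(z))\,|f'(z)|/\rho(z).
\]

If $z\in\Omega'$ is not a free critical point, then $\nu(z)\deg_zf$ divides $\nu(f(z))$. Let $\MO'$ be $\Omega'$ with the orders $\nu(f(z))/\deg_zf$ at the points of $f^{-1}(X)$. The inclusion $\MO'\to\MO$ is holomorphic, and $f:\MO'\to\MO$ is a covering except over the free critical values. Hence any inverse branch of $f$ which does not meet a free critical point lifts under $\pi$ to a holomorphic map into $\D$.

In particular, suppose that the $\rho$-distance from $f(z)$ to the free critical values is at least $L$. Then there is a holomorphic map
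\begin{equation}\label{equ:G}
G:B(0,\tanh\tfrac L2)\to\D\quad\text{with}\quad G(0)=0,\quad |G'(0)|=\|Df(z)\|^{-1},
\end{equation}
such that $\pi\circ G$ takes values in $\Omega'$. Here $\pi$ is normalized by $\pi(0)=z$.

\begin{defi}
The \emph{span} of a path $\gamma$ in $\Omega\setminus X$, written $\spn(\gamma)$, is the hyperbolic diameter of a lift of $\gamma$ under $\pi$.
\end{defi}

The span is subadditive under concatenation. Lifts under $f$ of paths in $\Omega\setminus X$ lie again in $\Omega\setminus X$.

\begin{lem}\label{lem:fine}
For all $R,\varepsilon>0$ there is $\eta>0$ with the following property. Suppose that $X$ contains three points of $J$ fixed in advance and that $X\cap J$ is $\eta$-dense in $J$. Then every path of span at most $R$ which meets the $\eta$-neighborhood of $J$ has diameter less than $\varepsilon$.
\end{lem}

\begin{proof}
Otherwise we obtain coverings $\pi_k$ associated with sets $X_k$ which become dense in $J$, such that $\dist(\pi_k(0),J)\to0$ and the image of the hyperbolic $R$-disk about $0$ has diameter at least $\varepsilon$. The maps $\pi_k$ take three fixed values only with multiplicity at least $4$, so they form a normal family \cite{Zal98}.

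A limit $\pi$ is non-constant and $\pi(0)\in J$. Since $J$ is perfect, there is $\zeta$ with $\pi(\zeta)\in J$ and $\pi'(\zeta)\neq0$. For large $k$ in a subsequence, $\pi_k$ covers a fixed neighborhood of $\pi(\zeta)$ univalently. This is impossible, because that neighborhood meets $X_k$.
\end{proof}

\subsection{Expansion}

Suppose that for each free critical value $v$ we are given small closed disks $B_v\subset\widehat B_v$ centered at $v$. We denote by $\MD$ (resp.\ $\widehat\MD$) the union of those components of the sets $f^{-1}(B_v)$ (resp.\ $f^{-1}(\widehat B_v)$) which contain a critical point. These critical points are exactly the free ones.

\begin{prop}\label{prop:metric}
Let $R\geqslant1$, and let $Z_0\subset J$ be a finite forward invariant set which is sufficiently dense in $J$. One can choose $X\supset Z_0$, $N_0$ and disks $B_v\subset\widehat B_v\subset\Omega$ such that:
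\begin{enumerate}
\item[(a)] every path of $\rho$-length at most $R$ which starts in $B_v$ stays in $\widehat B_v$;
\item[(b)] every path in $\widehat\MD$ has span at most $1$;
\item[(c)] for every $y>0$, the infimum of $\|Df\|$ on $\{z\in\Omega'\setminus(\MD\cup f^{-1}(X)):h(z)\geqslant y\}$ is greater than $1$.
\end{enumerate}
The radii of the disks $\widehat B_v$ tend to $0$ as $Z_0$ becomes dense in $J$.
\end{prop}

\begin{proof}
\textit{Step 1. The disks.} Let $Z$ satisfy \eqref{equ:loose}, and put $X:=Z\cup Z_0\cup T$. For a free critical value $v$, define
\[
d_v:=\min\{\dist(c,X)^{\ell(c)}:c\text{ is critical and } f(c)=v\}.
\]
These numbers are small, because $Z_0$ is dense enough. Take $c$ realizing the minimum, and a point of $X$ nearest to $c$. Its image is a point $b\in X$ with $|b-v|\asymp d_v$.

Now $\dist(v,Z)\leqslant\varepsilon\dist(c,Z)^{\ell(c)}\leqslant C\varepsilon$, and $Z_0\cup T$ is a fixed finite set not containing $c$. So, by taking $\varepsilon$ small, we can make $\dist(v,X)/d_v$ as small as we wish, for all $v$ at once.

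Let $\widehat B_v$ and $B_v$ have radii $d_ve^{-t_0}$ and $d_ve^{-t_1}$, where $t_0<t_1$ are chosen below in terms of $f$ and $R$. Choose $\varepsilon$ so that there is $x\in X$ with $|x-v|\leqslant d_ve^{-t_1}/2$.

If $c$ is critical with $f(c)=v$ and $\ell=\ell(c)$, the disk $B(c,d_v^{1/\ell})$ misses $X\cup Y$. By the Schwarz lemma,
\begin{equation}\label{equ:upper}
\rho\leqslant Cd_v^{-1/\ell}\quad\text{on } B(c,d_v^{1/\ell}/2).
\end{equation}
The component of $\widehat\MD$ at $c$ lies in $B(c,C(d_ve^{-t_0})^{1/\ell})$. So (b) holds if $t_0$ is a large enough constant.

Choose $p\in Z_0$ at a definite distance from $v$. Let $|\zeta-v|=d_ve^{-t}$ with $t_0\leqslant t\leqslant t_1$, where $t_0$ is large. By the classical estimate near a puncture, the hyperbolic density of $\EC\setminus\{x,b,p\}$ at $\zeta$ is at least $1/(Ct|\zeta-v|)$. The metric $\rho$ dominates that of the sphere with cone points of order $N_0$ at $x$, $b$, $p$. As $N_0\to\infty$, the latter converges locally uniformly to the metric of $\EC\setminus\{x,b,p\}$. So for large $N_0$,
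\begin{equation}\label{equ:lower}
\rho(\zeta)\geqslant\frac1{Ct\,|\zeta-v|}\quad\text{if } |\zeta-v|=d_ve^{-t},\ t_0\leqslant t\leqslant t_1.
\end{equation}

The $\rho$-distance from $B_v$ to $\partial\widehat B_v$ is therefore at least $C^{-1}\log(t_1/t_0)$. This gives (a) if $t_1$ is large. Near $c$ we have $|f'(z)|\asymp|f(z)-v|^{1-1/\ell}$. Hence \eqref{equ:upper} and \eqref{equ:lower} give, for large $t_1$,
\begin{equation}\label{equ:boundary}
\|Df\|\geqslant\frac{e^{t_1/\ell}}{Ct_1}\geqslant2\quad\text{on }\partial\MD.
\end{equation}

\textit{Step 2. The maximum principle.} Let $u:=-\log\|Df\|$ and $\sigma:=f^*\rho$ on $\Omega'\setminus\operatorname{int}\MD$. In the uniformizing charts of $\MO'$, the density $\sigma$ is smooth and positive, and $\rho$ is smooth and positive apart from isolated zeros. So $u$ extends continuously with values in $[-\infty,\infty)$, and where it is finite it satisfies
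\[
\Delta u=\sigma^2(e^{2u}-1).
\]

By \eqref{equ:boundary}, $u<0$ on $\partial\MD$. As $z\to\partial\Omega'$, the $\rho$-distance from $f(z)$ to the free critical values tends to infinity. So \eqref{equ:G} and the Schwarz lemma give $\limsup u(z)\leqslant0$. The equation excludes a positive interior maximum. Hence $u\leqslant0$.

If $z$ tends to a point of $\partial\Omega'\cap\Omega$, then $u(z)\to-\infty$. Indeed, in \eqref{equ:G} we then have $L\to\infty$, and $G$ omits a point which tends to $0$. By Montel's and Hurwitz's theorems, $G'(0)\to0$.

If $Y\neq\emptyset$, then $\Omega'\neq\Omega$. If $Y=\emptyset$, then $\MD\neq\emptyset$, since otherwise $f$ would be postcritically finite with $J=\EC$. In both cases, each component of $\Omega'\setminus\MD$ has a boundary point in $\partial\MD$ or in $\partial\Omega'\cap\Omega$. So $u$ does not vanish identically on any component, and $u<0$ by the strong maximum principle.

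Finally, the closure of the set in (c) is a compact subset of $\Omega$. On it $u$ extends to a continuous function with values in $[-\infty,0)$. This proves (c).
\end{proof}

\begin{cor}\label{cor:fatou}
Every Siegel disk of $f$ is of bounded type. Consequently, each compact subset of the Fatou set is mapped into $Y$ by all sufficiently high iterates.
\end{cor}

\begin{proof}
In a cycle of Siegel disks which is not of bounded type, take a cycle of invariant curves missing $T$. If $Z_0$ is dense enough, these curves miss $\MD$. Then $f$ increases the $\rho$-length of each of them, which is absurd. The second statement follows from Sullivan's theorem and the classification of periodic Fatou components.
\end{proof}

\subsection{Lifts of paths of bounded span}

We fix the objects given by Proposition \ref{prop:metric}.

\begin{lem}\label{lem:span}
Let $\gamma$ be a path in $\Omega\setminus X$ with $\spn(\gamma)\leqslant R$, and let $\gamma_1,\dots,\gamma_n$ be successive lifts under $f$. Let $\widetilde\gamma$ be a lift of $\gamma$ under $\pi$, and let $K\subset\D$ be its hyperbolic convex hull. Then at least one of the following holds:
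\begin{enumerate}
\item[(i)] $\spn(\gamma_j)\leqslant1$ for some $1\leqslant j\leqslant n$;
\item[(ii)] for $1\leqslant j\leqslant n$ there are maps $G_j$ into $\D$, holomorphic near $K$, such that
\[
f\circ\pi\circ G_j=\pi\circ G_{j-1},\quad \pi\circ G_j\circ\widetilde\gamma=\gamma_j,\quad \pi(G_j(K))\cap\MD=\emptyset,
\]
where $G_0=\mathrm{id}$.
\end{enumerate}
In every case, $\spn(\gamma_n)\leqslant\max\{\spn(\gamma),1\}$.
\end{lem}

\begin{proof}
Suppose that $G_1,\dots,G_{j-1}$ have been constructed. By Proposition \ref{prop:metric}(c), the hyperbolic derivative of $G_{j-1}$ is at most $1$ on the convex set $K$. So $G_{j-1}(K)$ has diameter at most $\spn(\gamma)\leqslant R$. Put $E:=\pi(G_{j-1}(K))$.

If $E$ misses all the disks $B_v$, the inverse branch determined by $\gamma_j$ lifts to a map $G_j$ as required. If $E$ meets $B_v$, then $E\subset\widehat B_v$ by Proposition \ref{prop:metric}(a), and $\gamma_j$ lies in a component of $f^{-1}(\widehat B_v)$. If this component belongs to $\widehat\MD$, then (i) holds. Otherwise $f$ is univalent on it, and we again obtain $G_j$.

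The last assertion follows by applying the dichotomy one step at a time.
\end{proof}

\section{Proof of the Main Lemma}\label{sec:main-lemma}

The orbifold depends on the number $R$. In this section we introduce constants $C_2$, $C_3$ and $R_0$. They depend neither on $R$ nor on $X$, and we only use that $R$ is at least as large as they are. We may therefore fix
\begin{equation}\label{equ:R}
R_1:=\max\{1,C_2,C_3,R_0\}\quad\text{and}\quad R:=2R_1
\end{equation}
from the start. The thresholds $y_i$, $r_2$ and $s_0$ below do depend on the orbifold.

Since $\Omega$ omits the closed Siegel disks, \eqref{equ:bilip} gives $\rho|dz|\geqslant|dw|/(Ch)$ wherever $h<h_0$. Hence for each $L$ there is $K_L$, depending only on $f$ and $L$, such that points $z,z'$ at $\rho$-distance at most $L$ satisfy
\begin{equation}\label{equ:near}
h(z')\geqslant h(z)/K_L,\quad\text{and}\quad |w(z')-w(z)|\leqslant K_Lh(z)\ \text{ if } h(z)<h_0/K_L.
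\end{equation}
Choose $y_0>0$ so small that the region $\{h\leqslant y_0\}$ misses $X$ and the disks $\widehat B_v$, and that on it
\begin{equation}\label{equ:rho}
\rho|dz|\asymp|dw|/h.
\end{equation}
The upper bound here comes from the Schwarz lemma on disks which miss $X\cup Y$.

\subsection{Contraction near $\Sigma$}

We use the notation \eqref{equ:Wj}. The first lemma describes a pullback at the moment when it leaves $\Sigma$.

\begin{lem}\label{lem:leave}
There are a constant $C_2\geqslant1$ and $r_2\in(0,r_1]$ with the following property. Let $x\in\Sigma$, $r\leqslant r_2$ and $1\leqslant i\leqslant a_1/r$. Let $W'\neq W_i$ be a component of $f^{-1}(W_{i-1})$, and let $W''\subset W'$ be a component of $f^{-i}(Q(x,r))$. Then $W''\subset\Omega$, its $\rho$-diameter is at most $C_2$, and every path in $W''\setminus X$ has span at most $C_2$.
\end{lem}

\begin{proof}
The set $Y\cap f^{-i}(Q(x,2r))$ is a half-square at $x_i$, so it lies in $W_i$. Thus $W'\subset\Omega$. By Lemma \ref{lem:square}, $W'$ is simply connected, $f^i$ has degree at most $dd_0$ on it, and its diameter tends to $0$ uniformly as $r\to0$.

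If $W'$ contains a point of $X$, it lies in a tiny disk about this cone point, and the assertion holds with the bound $1$ when $r_2$ is small. Otherwise the inclusion of $W'$ in $\MO$ lifts to a holomorphic map $W'\to\D$. The assertion then follows from Lemma \ref{lem:degree} and the Schwarz lemma, since $Q(x,r)$ has bounded hyperbolic diameter in $Q(x,2r)$.
\end{proof}

\begin{lem}\label{lem:gain}
There are a constant $\kappa>1$ and $y_1\in(0,h_0)$ with the following property. If $(z_j)$ is a backward orbit in $\Omega\setminus X$ and $y:=h(z_0)\leqslant y_1$, then $\|Df(z_i)\|\geqslant\kappa$ for some $1\leqslant i\leqslant A/y$.
\end{lem}

\begin{proof}
By \eqref{equ:dense} there are a critical point in $\Sigma$ and $1\leqslant m\leqslant A/y$ such that the $m$-th image $x$ of that point is within $w$-distance $2y$ of $z_0$. Thus $x_m$ is critical. Put $r:=y\min\{1,a_1/A\}$, so that $mr\leqslant a_1$. Let $\zeta_0$ be the point at height $r/2$ above $x$.

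By \eqref{equ:rho}, we can join $z_0$ to $\zeta_0$ by a path in $\Omega\setminus X$ whose $\rho$-length is at most a constant $C_3\geqslant1$. Lifting it along $(z_j)$ gives a backward orbit $(\zeta_j)$. By Lemma \ref{lem:span}, the $\rho$-distance from $z_j$ to $\zeta_j$ is at most $C_3$ for all $j$.

Let $i$ be the least positive integer such that $\zeta_i\notin W_i$ or $W_i$ contains a critical point. Then $i\leqslant m$, $\zeta_{i-1}\in W_{i-1}$, and $f^{i-1}$ is univalent on $W_{i-1}$. We claim that the $\rho$-distance from $\zeta_i$ to $\Omega\setminus\Omega'$ is bounded by a constant.

\textit{Case 1: $\zeta_i\notin W_i$.} Let $W''$ be the component of $f^{-i}(Q(x,r))$ containing $\zeta_i$. Since $f^{i-1}$ is univalent on $W_{i-1}$, the set $f(W'')$ contains $x_{i-1}$. So $W''$ meets $\Omega\setminus\Omega'$, and the claim follows from Lemma \ref{lem:leave}.

\textit{Case 2: $\zeta_i\in W_i$, and $W_i$ contains a critical point $c$.} As $W_i\subset Q(x_i,C_1r)$ and $r$ is small, we have $c\in\Sigma$ and $\zeta_i\in Q(c,2C_1r)$. By \eqref{equ:height}, $h(\zeta_i)\geqslant r/C$.

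Let $\iota\neq\mathrm{id}$ be a conformal germ at $c$ with $f\circ\iota=f$. Let $p$ be the point of the Siegel disk $\Delta$ at depth $r$ below $c$. Then $\Delta$ contains $B(p,|p-c|/C)$. The image of this disk under $\iota$ misses $\Delta$, because $f$ is injective on $\Delta$. Hence $q:=\iota(p)$ lies in $\Omega\setminus\Omega'$, and
\[
\dist(q,\Sigma)\asymp|q-c|\asymp|p-c|.
\]
By quasisymmetry, $h(q)\asymp r$ and $q\in Q(c,Cr)$. The claim now follows from \eqref{equ:rho}.

So $z_i$ is within a constant $\rho$-distance of $\Omega\setminus\Omega'$. On the other hand, $h(z_{i-1})\leqslant Cy$ by \eqref{equ:near}. Thus the $\rho$-distance $L$ from $z_{i-1}$ to the free critical values is as large as we wish if $y_1$ is small.

The map $G$ in \eqref{equ:G}, for $z=z_i$, omits a point at a bounded hyperbolic distance from $0$. As $L\to\infty$, such maps accumulate only on self-maps of $\D$ which are not rotations. By compactness there is a constant $\kappa>1$ with $|G'(0)|\leqslant1/\kappa$ for all large $L$.
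\end{proof}

\begin{lem}\label{lem:power}
There are a constant $\beta>0$ and $y_2>0$ with the following property. Let $z_0,\dots,z_n$ be a backward orbit in $\Omega\setminus X$ with $z_1,\dots,z_n\notin\MD$. If $0<y\leqslant y_2$ and $h(z_0)\geqslant y$, then
\[
\|Df^n(z_n)\|\geqslant C^{-1}(ny)^\beta.
\]
\end{lem}

\begin{proof}
All the factors $\|Df(z_j)\|$ are greater than $1$. By Proposition \ref{prop:metric}(c), there is an integer $k$ such that the product of any $k$ factors with $h(z_j)\geqslant y_1$ is at least $\kappa$. Put $y_2:=\min\{y_1,1/k\}$.

Let $m\geqslant1/y$ be an integer, so that $m\geqslant k$. By \eqref{equ:height}, the points $z_{m+1},\dots,z_{m+k}$ have height at least $a_2/(2m)$. If all of them have height at least $y_1$, their factors have product at least $\kappa$. If one of them has smaller height, Lemma \ref{lem:gain} gives a factor at least $\kappa$ within $2Am/a_2$ further steps.

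So, with the constant $M:=2+\lceil2A/a_2\rceil$, the product over $m<j\leqslant Mm$ is at least $\kappa$ whenever $Mm\leqslant n$. The lemma follows with $\beta=\log\kappa/\log M$.
\end{proof}

\begin{cor}\label{cor:high}
For every $y>0$ there is $N$ with the following property. If $\spn(\gamma)\leqslant R$ and $h\geqslant y$ on $\gamma$, then all lifts of $\gamma$ of order $n\geqslant N$ have span at most $1$.
\end{cor}

\begin{proof}
In case (i) of Lemma \ref{lem:span}, all later lifts have span at most $1$. In case (ii), we have $h\geqslant y/K_R$ on $\pi(K)$ by \eqref{equ:near}. By Lemma \ref{lem:power}, the hyperbolic derivative of $G_n$ on $K$ is less than $1/R$ when $n$ is large in terms of $y$ and the orbifold.
\end{proof}

\subsection{Pullbacks of half-squares}

\begin{prop}\label{prop:half}
There are constants $R_0\geqslant1$, $C_4$ and a number $s_0>0$ with the following property. Let $x\in\Sigma$, $s\leqslant s_0$, and let $\gamma$ be a path in $Q^+(x,s)$. Then every lift $\gamma_n$ of order $n\geqslant1$ either has span at most $R_0$, or lies in $Q^+(x',C_4/n)$ for some $x'\in\Sigma$.
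\end{prop}

\begin{proof}
Take $s_0$ much smaller than $y_0$, $y_2$ and $r_2$. Let $H:=Q^+(x,s)$, and let $H_j$ be the component of $f^{-j}(H)$ containing $\gamma_j:=f^{n-j}\circ\gamma_n$.

\textit{Step 1.} Suppose first that $H_1,\dots,H_n$ miss $\MD$. Since $H$ misses $Y\cup T$, they contain no critical point at all. So $f^n:H_n\to H$ has a conformal inverse $g$. Put $r:=\min\{s,a_1/n\}$. We prove that
\begin{equation}\label{equ:alt}
\text{all paths in } H_n\text{ have span at most } R_0,\quad\text{or}\quad H_n\subset Q^+(x',Cr)\text{ for some } x'\in\Sigma.
\end{equation}

Let $o$ be the point at height $s/2$ above $x$. Join $o$ to $z\in H$ by a horizontal segment followed by a vertical one, in the coordinate $w$. Split this path into the part $\sigma_z'$ of height at least $r/2$ and the remaining part $\sigma_z''$, which may be empty.

For $k\geqslant0$, the portion of $\sigma_z'$ with heights in $[2^{k-1}r,2^kr]$ has bounded $\rho$-length, by \eqref{equ:rho}. If $r=s$, only $k=0$ occurs, and $g$ does not increase $\rho$-lengths. If $r=a_1/n$, then by Lemma \ref{lem:power} the image of this portion under $g$ has $\rho$-length at most $C2^{-k\beta}$. In both cases the $\rho$-length of $g(\sigma_z')$ is at most a constant $C_5$.

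The path $\sigma_z''$ lies in $Q^+(\bar x,r)$, where $\bar x\in\Sigma$ is the point below $z$. Consider the domains \eqref{equ:Wj} for $\bar x$ and $r$. If the successive lifts of $\sigma_z''$ stay in them up to time $n$, then
\begin{equation}\label{equ:stay}
g(\sigma_z'')\subset Q(\bar x_n,C_1r).
\end{equation}
Otherwise we apply Lemma \ref{lem:leave} at the first time when they leave, and Lemma \ref{lem:span} afterwards. This gives
\begin{equation}\label{equ:left}
\spn(g(\sigma_z''))\leqslant C_2.
\end{equation}

Suppose that \eqref{equ:left} holds for all $z$ with $\sigma_z''\neq\emptyset$. The domain $H_n$ is simply connected and misses $X$, so it lifts homeomorphically to $\D$. The lift has diameter at most $R_0:=2(C_2+C_5)$.

Suppose instead that \eqref{equ:stay} holds for some $z$ with $\sigma''_z\neq\emptyset$. Then $h(g(o))\leqslant Cr$ by \eqref{equ:near}. Every point of $H_n$ is within $\rho$-distance $C_2+C_5$ of $g(o)$, or shares a square as in \eqref{equ:stay} with such a point. By \eqref{equ:near} again, $H_n\subset Q^+(x',Cr)$ for some $x'$.

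This proves \eqref{equ:alt}, and hence the proposition in this case.

\textit{Step 2.} Suppose that $m\leqslant n$ is the first time at which $H_m$ meets $\MD$. Then $H_{m-1}$ meets some $B_v$. As $s_0$ is small, it does not lie in a half-square $Q^+(x',Cs)$, and in particular $m\geqslant2$. By \eqref{equ:alt} at time $m-1$, we have $\spn(\gamma_{m-1})\leqslant R_0$. Lemma \ref{lem:span} now gives $\spn(\gamma_n)\leqslant R_0$.
\end{proof}

\subsection{Proof of the Main Lemma}

Let $\varepsilon>0$, and let $R_1$ and $R$ be as in \eqref{equ:R}. Take $\eta$ from Lemma \ref{lem:fine}. Choose a finite union $Z_0$ of repelling cycles which contains the three points fixed there, is $\eta$-dense in $J$, and is dense enough for Proposition \ref{prop:metric}. Construct the orbifold. Since $X\setminus J\subset T$, we have $F^*\subset\Omega'\setminus X$.

Let $s>0$ be small. Call a path in $F^*$ \emph{short} if it has span at most $R_1$, or lies in $Q^+(x,s)$ for some $x\in\Sigma$. By \eqref{equ:near} there is a constant $C_6$ such that a concatenation of two short paths which contains a point of height less than $s$ lies in some $Q^+(x,C_6s)$. We choose $s$ so that $C_6s\leqslant s_0$ and all half-squares $Q^+(x,s)$ have diameter less than $\varepsilon$.

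Consider a path in $F^*$ of sufficiently small diameter. If it has a point of height less than $s/2$, it lies in some $Q^+(x,s)$. Otherwise it lies in a fixed compact subset of $\Omega$, and its span is at most $1$. This proves (a).

Let $\gamma$ be a concatenation of at most two short paths, and let $\gamma_n$ be a lift of order $n$. If $h\geqslant s$ on $\gamma$, then $\spn(\gamma)\leqslant R$, and $\spn(\gamma_n)\leqslant1$ for large $n$ by Corollary \ref{cor:high}. Otherwise Proposition \ref{prop:half} applies, and $\gamma_n$ is short as soon as $C_4/n\leqslant s$. In both cases the threshold for $n$ does not depend on $\gamma$.

Finally, $\gamma$ misses $Y$. By Corollary \ref{cor:fatou}, $\gamma_n$ lies in the $\eta$-neighborhood of $J$ for all large $n$, again uniformly in $\gamma$. So $\diam\gamma_n<\varepsilon$, by Lemma \ref{lem:fine} or by the choice of $s$. This proves (b).\qed

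\section{Proof of the Main Theorem}\label{sec:main-thm}

We use Whyburn's criterion \cite[Theorem 4.4, p.\,113]{Why42}. A continuum in $\EC$ is locally connected if its complementary components have locally connected boundaries and, for each $\varepsilon>0$, only finitely many of them have diameter greater than $\varepsilon$.

Given $\varepsilon>0$, take $\delta$, $N$ and the short paths from the Main Lemma. For a path $\gamma$ in $F^*$, let $\mathcal N(\gamma)$ be the least number of short paths whose concatenation is $\gamma$. Grouping the pieces in pairs, we see that lifts of order $n\geqslant N$ satisfy
\begin{equation}\label{equ:halve}
\mathcal N(\gamma_n)\leqslant\lceil\mathcal N(\gamma)/2\rceil.
\end{equation}
By iteration, for every $M$ there is $n(M)$ such that
\begin{equation}\label{equ:shrink}
\mathcal N(\gamma)\leqslant M\ \text{ and }\ n\geqslant n(M)\quad\Longrightarrow\quad\diam\gamma_n<\varepsilon.
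\end{equation}

\subsection{Boundaries of attracting basins}

\begin{prop}\label{prop:basin}
Every periodic component $U$ of an attracting basin of $f$ has locally connected boundary.
\end{prop}

\begin{proof}
Let $p$ be the period of $U$. The map $g:=f^p|_U$ is conformally conjugate to a Blaschke product of degree $m\geqslant2$ fixing $0$. Let $U_0\Subset U$ correspond to a round disk about $0$ which is so large that it contains the critical values of $g$ and the compact set $U\setminus F^*$. The sets $U_k:=g^{-k}(U_0)$ are Jordan domains, $U_k\Subset U_{k+1}$, and they exhaust $U$.

Parametrize $\partial U_0$ and $\partial U_1$ by $\Gamma_0,\Gamma_1:\R/\Z\to U$ so that $g(\Gamma_1(t))=\Gamma_0(mt)$. Choose a continuous family of paths $\alpha_t$ in $\overline U_1\setminus U_0$ from $\Gamma_0(t)$ to $\Gamma_1(t)$. Lifting repeatedly, we obtain parametrizations $\Gamma_k$ of $\partial U_k$, and paths $\alpha_t^k$ from $\Gamma_k(t)$ to $\Gamma_{k+1}(t)$ with $g^k\circ\alpha_t^k=\alpha_{m^kt}$.

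Let $\mathcal R_{t,k}$ be the concatenation of $\alpha_t^0,\dots,\alpha_t^{k-1}$, and put $M_k:=\sup_t\mathcal N(\mathcal R_{t,k})$. Each $M_k$ is finite, by uniform continuity and part (a) of the Main Lemma. The path $\mathcal R_{t,k+N}$ consists of $\mathcal R_{t,N}$ followed by a lift of $\mathcal R_{m^Nt,k}$ of order $pN$. So \eqref{equ:halve} gives
\[
M_{k+N}\leqslant M_N+\lceil M_k/2\rceil.
\]
Hence $M:=\sup_kM_k$ is finite.

The points $\Gamma_j(t)$ and $\Gamma_{j+k}(t)$ are joined by a lift of $\mathcal R_{m^jt,k}$ of order $pj$. By \eqref{equ:shrink}, their distance is less than $\varepsilon$ for all $j\geqslant n(M)$, all $k$ and all $t$. Since $\varepsilon$ is arbitrary, the curves $\Gamma_k$ converge uniformly. The limit is a continuous map of $\R/\Z$ onto $\partial U$.
\end{proof}

\subsection{Proof of the Main Theorem}

We may assume that $J\neq\EC$. By Corollary \ref{cor:fatou}, Zhang's theorem and Proposition \ref{prop:basin}, all periodic Fatou components have locally connected boundaries. This property passes to preimages, so it holds for all Fatou components.

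The \emph{generation} of a Fatou component is the number of steps it takes to reach a periodic one. Each generation contains finitely many components. Fix $k\geqslant2$ so large that no component of generation $k$ meets $f^{-1}(T)$. Such a component $V$ lies in $F^*$. It contains no critical value of any iterate, since these lie in $Y\cup T\cup J$.

The Riemann map of $V$ is uniformly continuous. Hence, given $\varepsilon$, there is $M$ such that any two points of any such $V$ are joined by a path $\gamma\subset V$ with $\mathcal N(\gamma)\leqslant M$.

A component $V'$ of generation $k+n$ is mapped conformally by $f^n$ onto a component of generation $k$. So any two points of $V'$ are joined by a lift of order $n$ of such a path. By \eqref{equ:shrink}, $\diam V'\leqslant\varepsilon$ for $n\geqslant n(M)$. Whyburn's criterion shows that $J$ is locally connected.\qed

\section{Proofs of the applications}\label{sec:appl}

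In each case we verify loose recurrence. We may assume that $J\neq\EC$, and we keep the normalization of Section \ref{sec:siegel}. Inverse branches on small disks centered on $J$ omit $\infty$, so Koebe's theorem applies to them.

\subsection{Closest returns}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose that $f$ is not loosely recurrent. We prove (b). Put $v:=f(c)$ and $\ell:=\ell(c)$. For a point $x\in J$ with finite orbit, let
\[
m(x):=\min_{j\geqslant0}|f^j(x)-c|.
\]
Applying the negation of \eqref{equ:loose} to the orbit of $x$, we obtain a constant $\varepsilon_0$ such that
\begin{equation}\label{equ:tight}
|x-v|>\varepsilon_0\,m(x)^\ell\quad\text{for all such } x.
\end{equation}

\textit{Step 1. There is a constant $b\in(0,1/2]$ such that, for every small $r$, the disk $B(c,r)$ contains a point $y\in J$ with finite orbit and $m(y)\geqslant br$.}

Fix a repelling cycle, and let $r$ be so small that $B(c,r)$ misses it. Some point of $B(c,r)$ is eventually mapped to this cycle. Let $y$ be the last point of its orbit in $B(c,r)$. Then $m(f(y))\geqslant r$, and \eqref{equ:tight} gives
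\[
C|y-c|^\ell\geqslant|f(y)-v|>\varepsilon_0r^\ell.
\]
Since $m(y)=|y-c|$, the assertion follows.

\textit{Step 2. There are constants $\theta,\tau\in(0,1)$ with the following property. If $r$ is small and $f^j(c)\notin B(c,r)$ for $1\leqslant j\leqslant n$, then}
\begin{equation}\label{equ:omit}
f^j\big(B(v,\tau r^\ell)\big)\cap B(c,\theta r)=\emptyset\quad\textit{for } 0\leqslant j<n.
\end{equation}

By Koebe's theorem we can fix $\theta$ so that every univalent map $\varphi:B(c,r)\to\C\setminus\{p\}$ satisfies
\begin{equation}\label{equ:koebe}
|\varphi(z')-\varphi(z)|\leqslant\tfrac12|\varphi(z)-p|\quad\text{for } z,z'\in B(c,\theta r).
\end{equation}
Choose $\tau$ with $2\tau\leqslant\varepsilon_0(b\theta)^\ell$. Suppose that \eqref{equ:omit} fails, and take the least $j<n$ for which some $x'\in B(v,\tau r^\ell)$ satisfies $z:=f^j(x')\in B(c,\theta r)$.

For small $r$ the disk $B(c,r)$ misses $Y\cup T$, so it contains no critical value of $f^j$. Let $g$ be the inverse branch of $f^j$ on it with $g(z)=x'$. Then $g$ omits $v$, because $f^j(v)=f^{j+1}(c)\notin B(c,r)$. Likewise, for $0\leqslant i<j$, the univalent map $f^i\circ g$ omits $c$.

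By Step 1 there is a point $y\in B(c,\theta r)\cap J$ with finite orbit and $m(y)\geqslant b\theta r$. Put $x:=g(y)$. By \eqref{equ:koebe} and the minimality of $j$,
\[
|x-v|\leqslant2\tau r^\ell\quad\text{and}\quad|f^i(x)-c|\geqslant\tfrac12|f^i(x')-c|\geqslant\tfrac12\theta r\quad\text{for } 0\leqslant i<j.
\]
Hence $m(x)\geqslant b\theta r$, which contradicts \eqref{equ:tight}.

\textit{Step 3. Conclusion.} If $c$ were not recurrent, \eqref{equ:omit} would hold for a fixed $r$ and all $j$. By Montel's theorem, $v$ would lie in the Fatou set. So $c$ is recurrent.

Let $n$ be a large closest return time, and put $r:=|f^n(c)-c|/2$. Then $r$ is small and Step 2 applies. The function $\theta r/(f^{n-1}-c)$ maps $B(v,\tau r^\ell)$ into $\overline\D$. By Cauchy's estimate at $v$,
\[
|Df^{n-1}(v)|\leqslant\frac{4}{\theta\tau}\,r^{1-\ell}.
\]
Since $|f'(f^n(c))|\leqslant Cr^{\ell-1}$, we conclude that $|Df^n(v)|\leqslant C$.
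\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quad}]
The Julia set of a quadratic rational map is connected or a Cantor set \cite{Mil93}. Here it contains a Jordan curve, so it is connected. One critical point lies on $\Sigma$. If the other one, $c$, is tame, the Main Theorem applies. If $c$ is free and lies in $J$, Theorem \ref{thm:one} applies.

Suppose finally that $c$ is free and lies in the Fatou set. As there is no parabolic cycle, its orbit enters a Siegel disk $\Delta'$ which is not of bounded type. The boundary $\partial\Delta'$ lies in the closure of the critical orbits, hence in $\Sigma$. By minimality it is a component of $\Sigma$. Then two Siegel disks share their boundary, which is impossible.
\end{proof}

\subsection{Several free critical points, and generic parameters}

\begin{proof}[Proof of Theorem \ref{thm:more}]
(a) We may assume that $r$ is small and that the disks are Euclidean. For $n$ as in the statement and a free critical value $v$, let $g_v$ be the inverse branch of $f^n$ on $B(f^n(v),r)$ which sends the center to $v$. Put $\lambda_v:=r|g_v'(f^n(v))|$. Since $v\in J$, we have $\lambda_v\to0$ as $n\to\infty$.

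Given $\eta\in(0,1/4)$, let $Z_0$ be a finite union of repelling cycles which is $\eta r$-dense in $J$. Choose $y_v\in Z_0$ within $\eta r$ of $f^n(v)$, and put $x_v:=g_v(y_v)$. Let $Z$ be the union of $Z_0$ and the orbits of all the points $x_v$. By Koebe's theorem, $\dist(v,Z)\leqslant C\eta\lambda_v$. It is therefore enough to find $\tau>0$, independent of $\eta$, such that for large $n$,
\[
|p-c|^{\ell(c)}\geqslant\tau\lambda_v\quad\text{for all } p\in Z\text{ and all critical } c\in f^{-1}(v).
\]

For $p\in Z_0$ this holds because $\lambda_v\to0$. Suppose that it fails for $p=f^j(x_{v'})$, where $0\leqslant j<n$. The map $\varphi:=f^j\circ g_{v'}$ is an inverse branch of $f^{n-j}$, so it omits $c$. Put $B':=B(f^n(v'),r/2)$. By Koebe's theorem, $\varphi(B')\subset B(c,C|p-c|)$. Hence, for small $\tau$,
\[
f(\varphi(B'))\subset B(v,C\tau\lambda_v)\subset g_v\big(B(f^n(v),C'\tau r)\big),
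\]
where $C'$ is a constant. Applying $f^n$, we get $\diam f^{j+1}(B')\leqslant2C'\tau r$.

But the forward images of the disks of radius $r/2$ centered on $J$ have diameters bounded below, since a fixed iterate maps each of these disks over $J$. This is a contradiction if $\tau$ is small.

(b) For $k\geqslant1$, let $E_k$ be the set of parameters $t$ for which there is a finite forward invariant set $Z$, consisting of iterated preimages of repelling periodic points, such that
\[
\dist(f_t(c(t)),Z)<k^{-1}\dist(c(t),Z)^2.
\]
Such a set $Z$ persists under small perturbations, so $E_k$ is open. If $c(t)$ is eventually mapped to a repelling cycle, we may take for $Z$ the orbit of $f_t(c(t))$, and so $t\in E_k$. These parameters are dense in the activity locus of $c$, by Montel's theorem; see \cite{DF08}.

Hence $\bigcap_kE_k$ contains a residual subset of the activity locus. For $t$ in this intersection, $f_t$ is loosely recurrent, and the Main Theorem applies.
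\end{proof}

\end{document}
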